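\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amsfonts,amsthm,amssymb}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}{Question}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\poly}{\mathrm{poly}}
\newcommand{\PP}{\mathsf{PP}}
\newcommand{\SP}{\#\mathsf{P}}
\newcommand{\eps}{\varepsilon}

\title[Exclusion processes on graphs]{Combinatorial models and the complexity \\ of exclusion processes on graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Consider the totally asymmetric exclusion process on an acyclic graph of maximum degree four, with all rates equal to one. We prove that it is $\PP$-hard to decide whether almost all sites are vacant or almost all sites are occupied in the stationary distribution. The same holds for weighted graphs with arbitrarily weak asymmetry, while the symmetric case is solvable in polynomial time. Consequently, unless the polynomial hierarchy collapses, these stationary distributions have no combinatorial model, not even an approximate one. For these classes of graphs this answers in the negative a problem of Br\"and\'en, Leander and Visontai.
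\end{abstract}
\maketitle

\section{Introduction}
In an \emph{exclusion process}, particles jump along the arcs of a directed graph, and enter and leave it at prescribed sites, subject to the rule that no site holds two particles. When the graph is a line with a reservoir at each end one obtains the \emph{asymmetric exclusion process} (ASEP), whose stationary distribution was determined by Liggett \cite{Lig} and by Derrida, Evans, Hakim and Pasquier \cite{DEHP}. The stationary probabilities are proportional to weighted numbers of tableaux, trees or permutations \cite{BLV,CW,DS}, and the boundary rates tell at a glance whether the density is high or low.

Much less is known for other graphs. Br\"and\'en, Leander and Visontai close their paper \cite{BLV} by asking for combinatorial models of the exclusion process on classes of graphs other than lines. Williams \cite{Wil} asks more generally when the stationary probabilities of a Markov chain are positive sums over combinatorial objects. (The Markov chain tree theorem always provides such a sum, but here its objects are of exponential size.) Exact solutions have been found for some special graphs, see for example \cite{IA,MWE}, and general networks are studied by simulation and mean field theory \cite{NKP}.

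In this paper we show that there is an intrinsic obstruction. Take an acyclic graph with $n$ sites and maximum degree four, and let all jumps, entries and exits have rate one. We prove that for each $\kappa>0$ it is $\PP$-hard to distinguish the graphs that hold at most $n^\kappa$ particles on average from those that hold at least $n-n^\kappa$ (Theorem~\ref{main}). Thus telling the low density phase from the high density phase is as hard as counting satisfying assignments \emph{exactly}. If rates are given in binary, the same is true when the two rates of each edge differ by at most a fixed factor, however close to one (Theorem~\ref{weak}). For symmetric rates the densities solve a linear system of size $n$, so this is sharp. Since combinatorial objects can be counted \emph{approximately} within the polynomial hierarchy, neither class has a combinatorial model, even up to an error $1/3$ in total variation, unless the hierarchy collapses (Corollary~\ref{nomodel}). Here we use the notion of combinatorial interpretation of Ikenmeyer and Pak \cite{IP,Pak}.

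The closest results that we know of concern loss networks \cite{LMK}, constrained random walks \cite{Gam} and Markov chains given by Boolean circuits \cite{BBM}. In those models the constraints of a hard problem can be written into the transition rules. The exclusion process has a single fixed rule. It is monotone, and two copies that differ in one particle can be coupled so that they never differ in more. Hence a bit can be neither negated nor copied. We compute with stationary probabilities instead of bits. Sites lying between an empty and a full part of the graph serve as memory, and they are sampled by rare particles from one side and rare holes from the other. An exponentially small bias is then magnified through a sequence of time scales. Amplification by iterating a monotone map goes back to Moore and Shannon \cite{MS}, and the use of interpolation in Section~\ref{secweak} to Valiant \cite{Val}.

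We also give an unconditional obstruction to exact formulas for symmetric rates, which applies already to stars, and we end with some open questions.

\section{Exclusion processes}
A \emph{network} consists of $n$ sites together with nonnegative rational numbers $q_{ij}$, $b_i$ and $d_i$, written in binary. As in \cite{BLV} it defines a continuous time Markov chain on configurations $\eta\in\{0,1\}^n$. A particle at $i$ jumps to a vacant site $j$ at rate $q_{ij}$, a particle is born at a vacant site $i$ at rate $b_i$, and a particle at $i$ dies at rate $d_i$. A vacancy is also called a \emph{hole}. The \emph{mirror image} of a network is obtained by reversing all jumps and exchanging $b$ and $d$. Its holes move as the particles of the original network.

We consider two classes of networks.
\begin{itemize}
\item In a \emph{unit network} all rates are $0$ or $1$, and $(q_{ij})$ is the adjacency matrix of an acyclic directed graph. Sites with $b_i=1$ are \emph{entrances}, and sites with $d_i=1$ are \emph{exits}. The \emph{degree} of a site counts both incoming and outgoing arcs.
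\item A network is \emph{$q$-balanced}, where $0<q\leq1$, if $q_{ji}\geq q\, q_{ij}$ for all $i,j$.
\end{itemize}
The first class generalizes the totally asymmetric process on a line, and the second contains the ASEP with parameter $q$.

Fix $0<\kappa<1$, and let $|\eta|$ be the number of particles. A network with a unique stationary distribution $\mu$ is \emph{free} if $\EE_\mu|\eta|\leq n^\kappa$, and \emph{jammed} if $\EE_\mu|\eta|\geq n-n^\kappa$. For $1$-balanced, that is, symmetric networks these properties can be decided in polynomial time, since the \emph{densities} $\rho_i=\EE_\mu\eta(i)$ are determined by
$$
(b_i+d_i)\rho_i=b_i+\sum_jq_{ij}(\rho_j-\rho_i).
$$

Throughout the paper we are given a Boolean formula in conjunctive normal form with $v$ variables and $m$ clauses, and an integer $1\leq S^*\leq 2^v$. Each clause involves three distinct variables, and each variable occurs. Let $S$ be the number of satisfying assignments. Deciding whether $S\geq S^*$ is complete for the class $\PP$, see \cite[Chapter~17]{AB}. We say that it is \emph{$\PP$-hard to tell free from jammed} in a class of networks if one can construct in polynomial time a network in the class which is jammed if $S\geq S^*$ and free if $S<S^*$. We write $\poly$ for any quantity bounded by a polynomial in $v+m$. The polynomial may depend on $q$, but not on the parameter $N$ introduced later.

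\section{Separated time scales}
Measures are row vectors, and $\|\cdot\|$ is the $\ell^1$-norm. A generator $L$ on a finite set $\Omega$ has \emph{hitting time at most $H$} if some state $o$ is reached from every state in expected time at most $H$. It then has a unique stationary distribution $\pi$. Suppose that the total rate out of each state is at most $R$, and that $o$ can be reached from every state by at most $l$ transitions, each of rate at least $r$. Running the chain with a clock of rate $R$ shows that we may take
\begin{equation}\label{crude}
H=(l/R)(R/r)^l.
\end{equation}
The next two statements are quantitative forms of standard perturbation and averaging principles.

\begin{lemma}\label{pert}
If $L$ has hitting time at most $H$, then $\|\nu-\nu(\Omega)\pi\|\leq 2H\|\nu L\|$ for every signed measure $\nu$.
\end{lemma}
\begin{proof}
Let $|f|\leq1$, and let $g(x)$ be the expected integral of $f-\pi f$ along the chain started at $x$ and stopped at $o$. Then $|g|\leq 2H$, and $-Lg=f-\pi f$ outside $o$. This holds also at $o$, because both sides have mean zero under $\pi$ and $\pi(o)>0$. Hence $|\nu f-\nu(\Omega)\pi f|=|\nu Lg|\leq 2H\|\nu L\|$.
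\end{proof}

Let $0<\theta\leq1/2$. A \emph{cascade} is a generator $L=\sum_{j=0}^k\theta^jL_j$ on a product $\Omega_0\times\cdots\times\Omega_k$ of finite \emph{levels}, where the generator $L_j$ changes, and has rates depending on, only the coordinates $x_{j-1}$ and $x_j$ (only $x_0$ if $j=0$). Its \emph{averaged generators} $\bar L_j$ on $\Omega_j$, with stationary distributions $\pi_j$, are defined recursively by $\bar L_0=L_0$ and
$$
\bar L_jf(x_j)=\sum_{x_{j-1}}\pi_{j-1}(x_{j-1})\,L_jf(x_{j-1},x_j), \qquad f:\Omega_j\to\mathbb{R}.
$$
They do not depend on $\theta$.

\begin{proposition}\label{cascade}
Suppose that each $L_j$ has total rates at most $R\geq1$, and each $\bar L_j$ has hitting time at most $H\geq1$. If $\nu$ is a probability measure with $\|\nu L\|\leq\theta^{k+1}$, then its marginal $\nu_k$ on $\Omega_k$ satisfies $\|\nu_k-\pi_k\|\leq(14RH)^{k+1}\theta$.
\end{proposition}
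\begin{proof}
Let $\nu_j$ be the law of $(x_j,\ldots,x_k)$. Put $e_j=\|\nu_j-\pi_j\otimes\nu_{j+1}\|$, where $\nu_{k+1}$ is trivial, and $e_{-1}=0$. Let $f$ be a function of $(x_j,\ldots,x_k)$ with $|f|\leq1$. Then $L_if=0$ for $i<j$, and $|L_if|\leq 2R$ for all $i$. Therefore
$$
|\nu L_jf|\leq\theta^{-j}\Big(\theta^{k+1}+2R\sum_{i>j}\theta^i\Big)\leq 5R\theta .
$$
Also $|\nu L_jf-\nu_j\bar L_jf|\leq 2Re_{j-1}$, where $\bar L_j$ acts on $x_j$. Thus $\|\nu_j\bar L_j\|\leq 5R\theta+2Re_{j-1}$. Apply Lemma~\ref{pert} for each value of $(x_{j+1},\ldots,x_k)$ and sum, to get $e_j\leq 2H(5R\theta+2Re_{j-1})$. By induction $e_j\leq(14RH)^{j+1}\theta$.
\end{proof}

\section{Routes and satisfying assignments}\label{secroutes}
We now express $S$ in terms of independent random bits, without using negations. Let $h=7(v+3m+2)$. For each clause $C$, each of the eight assignments $\tau$ to its variables, and each variable $X$ of $C$, take a block $B(C,\tau,X)$ of $h$ new symbols, called \emph{cells}. We form a sequence of \emph{stages}, each consisting of words of equal length.
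\begin{itemize}
\item The stage of a variable $X$ has one word for each truth value. The word lists the cells of all blocks $B(C,\tau,X)$ for which $\tau$ gives $X$ that value.
\item The stage of a clause $C$ has one word for each of the seven assignments $\tau$ that satisfy $C$. The word lists the cells of the three blocks $B(C,\tau,X)$.
\end{itemize}
Each cell occurs in at most two words. A \emph{route} $s_1\cdots s_\ell$ is a concatenation of one word from each stage, so $\ell=15mh$. Let the $\eta(s)$ be independent uniform bits, and define
$$
\Phi(x)=\sum_{s_1\cdots s_\ell}\EE\prod_{i=1}^\ell\frac1{1+x(1-\eta(s_i))},
$$
where the sum is over all routes. Put $c=(3/4)^{9mh}(5/8)^{3mh}$ and $\Phi^*=c(S^*-1/2)$.

\begin{lemma}\label{routes}
We have $cS\leq\Phi(1)\leq c(S+1/4)$. In particular $|\Phi(1)-\Phi^*|\geq c/4$, and $\Phi(1)>\Phi^*$ if and only if $S\geq S^*$.
\end{lemma}
\begin{proof}
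At $x=1$ the factors are $(1+\eta(s_i))/2$. Hence a cell that occurs once in a route contributes $3/4$, and one that occurs twice contributes $5/8=(10/9)(3/4)^2$. A block $B(C,\tau,X)$ of the word chosen for $C$ occurs twice if and only if $\tau$ agrees with the value chosen for $X$. The routes in which all $3m$ such blocks occur twice are in bijection with the satisfying assignments, and each contributes $c$. There are at most $2^{v+3m}$ other routes, and each contributes at most $c(9/10)^h\leq c2^{-v-3m-2}$.
\end{proof}

\section{Particle--hole circuits}
A \emph{circuit} is a unit network $D$ whose sites are partitioned into a set $U$, a set $W$ and some directed paths called \emph{buffers}, with distinguished sites $u\in U$ and $w\in W$, such that the following conditions hold.
\begin{itemize}
\item[(i)] Apart from the arcs of the buffers, each arc lies within $U$, lies within $W$, goes from $U$ to the first site of a buffer, or goes from the last site of a buffer to $W$.
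\item[(ii)] All exits are in $U$, and each site of $U$ is an exit or has an arc to a site of $U$.
\item[(iii)] All entrances are in $W$, and each site of $W$ is an entrance or has an arc from a site of $W$.
\end{itemize}
A configuration is \emph{quiet} if $U$ is empty, $W$ is full, and the particles in each buffer occupy a final segment. Since $D$ is acyclic, these are exactly the configurations from which no transition is possible. Particles never leave $W$, so at most $|D|$ particles are ever born. It follows that $M=3|D|^2$ bounds the number of transitions that $D$ can make before it is quiet. It also bounds the total rate out of any configuration.

Let $\Omega$ be the set of quiet configurations. Define a stochastic matrix $P_+$ on $\Omega$ by placing a particle at $u$ and running $D$ until it is quiet. Define $P_-$ in the same way by placing a hole at $w$. The \emph{generator of the circuit} is
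$$
\LL=(P_+-1)+(P_--1).
$$
To realize $\LL$ with unit rates we attach two paths
$$
a_1\to\cdots\to a_K\to u \quad\mbox{ and }\quad w\to a_K'\to\cdots\to a_1'.
$$
All $a_i$ are exits and $a_1$ is also an entrance. The second path is the mirror image of the first. Call the resulting unit network $D_K$. If some state can be reached from all states under $\LL$, then the same is true for $D_K$, since the paths can deliver particles and holes one at a time. In that case $D_K$ has a unique stationary distribution.

\begin{theorem}\label{dilute}
For $\zeta\in\Omega$, let $\nu(\zeta)$ be the probability, under a stationary distribution of $D_K$, that the configuration of $D$ is $\zeta$. Then, for an absolute constant $C$,
$$
1-\nu(\Omega)\leq 6M(2/3)^K \quad\mbox{ and }\quad \|\nu\LL\|\leq CM^3K(8/9)^K.
$$
\end{theorem}
\begin{proof}
Let $L$ be the generator of $D_K$, so that $\EE Lf=0$ for all $f$. A \emph{defect} is a particle at some $a_i$ or a hole at some $a_i'$, and its \emph{weight} is $(3/2)^{i-K}$. Put $\omega=(3/2)^{1-K}$. Let $\chi$ and $\chi'$ be the indicators of defects at $a_K$ and $a_K'$, and let $I$ be the indicator that $D$ is not quiet. An \emph{injection} is a jump $a_K\to u$ or $w\to a_K'$. It removes a defect of weight one.

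We first show that injections rarely interfere with each other. Let $\phi$ be the sum of the weights of the defects, and $\phi_2$ the sum over all unordered pairs of distinct defects of the product of their weights. Defects are created with weight $\omega$, at total rate at most $2$. Each is destroyed by a reservoir at rate $1$, and advances at rate at most $1$, which multiplies its weight by at most $3/2$. Hence $L\phi\leq2\omega-\phi/2$ and $L\phi_2\leq2\omega\phi-\phi_2$, so
\begin{equation}\label{mom}
\EE\phi\leq4\omega \quad\mbox{ and }\quad \EE\phi_2\leq8\omega^2.
\end{equation}
Let $\psi$ be the largest number of transitions that $D$, left to itself, can make from its present configuration. Then $0\leq\psi\leq MI$, and each transition of $D$ lowers $\psi$ by at least one. Therefore $L\psi\leq-I+M\phi$. This gives $\EE I\leq4M\omega$, which is the first assertion. In the same way
$$
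L(\phi\psi)\leq2\omega\psi-\phi I+M(\chi+\chi')(\phi-1)\leq2\omega MI-\phi I+2M\phi_2,
$$
and thus
\begin{equation}\label{busy}
\EE(\phi I)\leq24M^2\omega^2.
\end{equation}

Next let $\cA$ be the generator of the path $a_1,\ldots,a_K$ when $u$ is regarded as permanently vacant, and let $\lambda$ be the stationary mean of $\chi$ under $\cA$. For a configuration $\xi$ of the path put
$$
g(\xi)=\int_0^\infty\big(e^{t\cA}\chi(\xi)-e^{t\cA}\chi(\emptyset)\big)\,dt, \quad\mbox{ so that }\quad \cA g=\lambda-\chi.
$$
Run two copies of $\cA$ with the same clocks, one having an extra particle. The extra particle disappears at rate at least $1$, advances at rate at most $1$, and otherwise can only move backwards. Hence its expected weight decays at least as fast as $e^{-t/2}$. Adding the particles of $\xi$ one by one, we see that $g(\xi)$ lies between $0$ and twice the total weight of $\xi$.

The same coupling shows that $e^{t\cA}\chi(\emptyset)\leq\lambda$. So, starting from the empty path, the expected number of jumps to $u$ by time $K+2$ is at most $\lambda(K+2)$. The first particle to be born is never blocked. It reaches $u$ with probability $2^{-K}$, and given that it does, its expected time of arrival is $1+K/2$. By Markov's inequality,
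\begin{equation}\label{lam}
\lambda\geq2^{-K}/(2K+4).
\end{equation}

Now let $f$ be a function of the configuration of $D$ which vanishes outside $\Omega$ and satisfies $|f|\leq2$. If $D$ is quiet, then any injection makes $f$ vanish, so
$$
L(gf)=f\cdot\big(\lambda-\chi-\chi\,g(\xi\setminus a_K)-\chi'g(\xi)\big),
$$
and here $0\leq\chi\,g(\xi\setminus a_K)+\chi'g(\xi)\leq2\phi_2$. If $D$ is not quiet, then only a transition of $D$ can make $f$ nonzero, so $|L(gf)|\leq4M\phi$. Taking expectations,
\begin{equation}\label{pasta}
|\EE(\chi f)-\lambda\,\nu f|\leq4\EE\phi_2+4M\EE(\phi I).
\end{equation}
By mirror symmetry \eqref{pasta} holds also for $\chi'$, with the same $\lambda$.

Finally let $F$ be a function on $\Omega$ with $|F|\leq1$. Extend it to all configurations of $D$ as the expected value of $F$ when $D$, left to itself, has become quiet. Then only injections contribute to $LF$. If $D$ is quiet we have $LF=\chi(P_+-1)F+\chi'(P_--1)F$, and otherwise $|LF|\leq2\phi$. Apply \eqref{pasta} to $f=(P_\pm-1)F$, extended by zero, and use \eqref{mom} and \eqref{busy}:
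$$
\lambda|\nu\LL F|\leq8\EE\phi_2+(8M+2)\EE(\phi I)\leq304M^3\omega^2.
$$
Since $\omega^2=(4/9)^{K-1}$, the second assertion follows from \eqref{lam}.
\end{proof}

\section{The totally asymmetric process on acyclic graphs}
A single particle in $U$ chooses uniformly among the moves available to it, so we may describe $U$ as a randomized \emph{program} for this particle. We use the following pieces, all made of sites of degree at most three.
\begin{itemize}
\item A site with two arcs to $U$ tosses a fair coin, a site with two incoming arcs joins two branches, and an exit without outgoing arcs \emph{stops} the particle.
\item With $O(r)$ such sites one can let the particle pass with any probability that has $r$ binary digits, and stop it otherwise.
\item A site with one arc to $U$ and one arc to a buffer \emph{visits} the buffer. If the buffer is full the particle goes on. Otherwise it either goes on or settles in the buffer, with probability $1/2$ each.
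\end{itemize}
In particular, the particle passes a buffer consisting of one site $s$ with probability $(1+\eta(s))/2$. Programs for the hole in $W$ are built from the mirror images of these pieces.

Suppose that we are given $T$ particle programs and $T$ hole programs, each assigned to a level $j\geq0$, and that $\theta$ is a power of $1/2$. A row of $T$ coins starting at $u$ sends the particle towards the $i$th program with probability $2^{-i}$. After $T-i+j\log_2(1/\theta)$ further coins it starts that program with probability $2^{-T}\theta^j$. Doing the same at $w$, we obtain a circuit with
\begin{equation}\label{disp}
2^T\LL=\sum_j\theta^jL_j,
\end{equation}
where $L_j$ runs each program of level $j$ at rate one.

\begin{theorem}\label{main}
For each $0<\kappa<1$ it is $\PP$-hard to tell free from jammed in the class of unit networks of maximum degree four.
\end{theorem}
\begin{proof}
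Let $k=v+5$ and $N\geq2$. Level $0$ consists of the cells of Section~\ref{secroutes}, regarded as buffers with one site. Each of the levels $1,\ldots,k-1$ consists of eight buffers with one site, and level $k$ is a single buffer with $N$ sites. To \emph{deposit} in a level means to choose one of its buffers uniformly, visit it, and stop. The programs are as follows.
\begin{itemize}
\item \emph{Level $0$.} For each cell there is a particle program and a hole program that visit it and stop.
\item \emph{Level $1$.} The particle goes through the stages. It selects each word of a variable with probability $1/2$, and each word of a clause with probability $1/8$ (stopping with the remaining probability), and it visits the cells of the selected word. After the last stage it deposits in level $1$. The hole passes with the dyadic probability $2^{-v-3m}\Phi^*$, and then deposits in level $1$.
\item \emph{Level $j\geq2$.} There is one particle program and one hole program. Each visits the eight sites of level $j-1$ and then deposits in level $j$.
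\end{itemize}
Each buffer has at most four visiting sites, so the maximum degree is four, also in $D_K$. The hole programs can empty all buffers, so $D_K$ has a unique stationary distribution.

The generator \eqref{disp} is a cascade, and we compute its averaged generators. The measure $\pi_0$ is uniform. For $1\leq j<k$, the sites of level $j$ are filled and emptied independently under $\bar L_j$, so $\pi_j$ is a product measure. Write its density as $(1+z_j)/2$. On average over $\pi_0$ the particle of level $1$ passes all stages with probability $2^{-v-3m}\Phi(1)$. Hence
$$
z_1=\frac{\Phi(1)-\Phi^*}{\Phi(1)+\Phi^*}.
$$
By Lemma~\ref{routes} we have $|z_1|\geq2^{-v-3}$, and $z_1>0$ if and only if $S\geq S^*$. For $j\geq2$ the particle and the hole pass level $j-1$ with averaged probabilities
\begin{equation}\label{pass}
\Big(\frac{3+z_{j-1}}4\Big)^8 \quad\mbox{ and }\quad \Big(\frac{3-z_{j-1}}4\Big)^8,
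\end{equation}
so $z_j=\tanh(8\operatorname{artanh}(z_{j-1}/3))$ for $2\leq j<k$. Since $\tanh$ is concave on $[0,\infty)$ and $\tanh(8/9)>2/3$, we get $|z_j|\geq\min\{2|z_{j-1}|,2/3\}$. Thus $z_{k-1}$ has the sign of $z_1$, and $|z_{k-1}|\geq2/3$.

Suppose that $S\geq S^*$. In the other case the argument is the same with particles and holes interchanged. Under $\bar L_k$ the number of holes in the long buffer is a birth and death chain on $\{0,\ldots,N\}$ whose rates are half of \eqref{pass}. Its rate of decrease is at least $2^{-9}$, and more than twice its rate of increase. Hence $\bar L_k$ has hitting time $O(N)$, and the mean number of holes under $\pi_k$ is at most one.

By \eqref{crude} the other averaged generators have hitting time $2^{\poly}$. So Proposition~\ref{cascade} applies with $R=2T=\poly$ and $H=2^{\poly}N$. Choose $\theta$ so that $(14RH)^{k+1}\theta\leq1/N$ and $\log(1/\theta)\leq\poly\cdot\log N$. Then $|D|\leq N+\poly\cdot\log N$. By Theorem~\ref{dilute} we may choose $K\leq\poly\cdot\log N$ so that
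$$
1-\nu(\Omega)\leq1/N \quad\mbox{ and }\quad 2^T\|\nu\LL\|\leq\theta^{k+1}/2.
$$
Applying Proposition~\ref{cascade} to $\nu/\nu(\Omega)$, we find that in $D_K$ the long buffer has at most three holes on average. There are at most $\poly\cdot\log N$ other sites. If $N$ is a sufficiently large fixed power of $v+m$, the mean number of holes is therefore at most $N^\kappa\leq n^\kappa$, and $D_K$ is constructed in polynomial time.
\end{proof}

\section{Weak asymmetry}\label{secweak}
Fix $0<q<1$. Increasing $q$ if necessary, we may assume that it is rational. Circuits are no longer available, since every jump can be undone. We recover $\Phi(1)$ by interpolation instead.

\begin{proposition}\label{interp}
One can construct in polynomial time rational numbers $\gamma_i$ and $q$-balanced networks $\cN_i$, each with positive death rates at all sites and with a marked site of density $\rho_i$, such that $|\sum_i\gamma_i\rho_i-\Phi(1)|\leq c/8$.
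\end{proposition}
\begin{proof}
We define a network depending on an integer $\Lambda\geq1$ and four rates $\eps,\eps',\sigma,\sigma'$. Each cell is a site with birth and death rate $1$. Let $G$ be the generator of these births and deaths, and $\pi$ the uniform measure on the configurations of the cells. There is also a \emph{probe} site for each position in each word, and one final probe, which is the marked site. All probes have death rate $\Lambda$. Particles are born at rate $\eps$ at the first positions of the words of the first stage. If a probe $p$ can directly follow a probe $p'$ along a route, with the marked site placed last, then particles jump from $p'$ to $p$ at rate $\eps$, and back at rate $\eps'$. They jump from an unmarked probe to the cell written at its position at rate $\sigma$, and back at rate $\sigma'$. Let $\rho(\eps,\eps',\sigma,\sigma')$ be the density of the marked site.

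Suppose first that $\eps'=\sigma'=0$, and let $\eps\to0$ with everything else fixed. The \emph{depth} of a probe is its position along a route, from $1$ to $\ell+1$. Let $\Delta$ be the sum of the depths of the occupied probes. Only transitions of rate $\eps$ increase $\Delta$, and they increase it by one. When $\Delta>0$ it decreases at rate at least $\Lambda$. Balancing the flows into and out of $\{\Delta\geq i\}$ gives $\mu(\Delta=i)=O(\eps^i)$ by induction. Let $\mu_p$ be the restriction of $\mu$ to the event that $p$ is the only occupied probe, viewed as a measure on the configurations of the cells. If $p$ has depth $i$ and cell $s$, the stationarity equations give
$$
\mu_p\big(\Lambda+\sigma(1-\eta(s))-G\big)=\eps\sum_{p'\to p}\mu_{p'}+O(\eps^{i+1}).
$$
For $i=1$ the sum is to be replaced by $\pi$, and for $i=\ell+1$ the term with $\sigma$ is absent. Therefore
\begin{equation}\label{lead}
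\rho(\eps,0,\Lambda x,0)=(\eps/\Lambda)^{\ell+1}\Phi_\Lambda(x)+O(\eps^{\ell+2}),
\end{equation}
where, with the product taken from left to right,
$$
\Phi_\Lambda(x)=\sum_{s_1\cdots s_\ell}\pi\prod_{i=1}^\ell\big(1+x(1-\eta(s_i))-G/\Lambda\big)^{-1}\mathbf 1.
$$

The matrix $Y=(1-G/\Lambda)^{-1}$ is stochastic, and $Y-1=YG/\Lambda$ has norm at most $\poly/\Lambda$. For $i\leq\ell$, the coefficient of $x^i$ in $\Phi_\Lambda$ is a signed sum of at most $2^{\poly}$ terms $\pi Q\mathbf 1$, where $Q$ is a product of diagonal $0/1$ matrices and at most $2\ell$ factors $Y$. Replacing $Y$ by $1$ turns $\Phi_\Lambda$ into $\Phi$. Hence these coefficients differ from those of $\Phi$ by at most $2^{\poly}/\Lambda$. Moreover $(1+x)^\ell\Phi(x)$ is a polynomial of degree at most $\ell$, so
$$
\Phi(1)=2^{-\ell}\sum_{i+j\leq\ell}\binom{\ell}{j}[x^i]\Phi(x).
$$
Fix $\Lambda=2^{\poly}$ so large that replacing $\Phi$ by $\Phi_\Lambda$ changes the right hand side by at most $c/16$.

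Write the generator of the network as $L^0+V$, where $V$ is linear in the four rates. By \eqref{crude} and Lemma~\ref{pert}, $L^0$ has an inverse $Z$ of norm at most $2^{\poly}$ on measures of total mass zero. If $\mu^0$ is its stationary distribution, then $\mu=\sum_{i\geq0}\mu^0(-VZ)^i$ for small rates. So $\rho$ is a power series whose homogeneous part of degree $i$ is bounded by $(A\max\{\eps,\eps',\sigma,\sigma'\})^i$, with $A=2^{\poly}$. By \eqref{lead}, its coefficient of $\eps^{\ell+1}\sigma^i$ is $\Lambda^{-\ell-1-i}[x^i]\Phi_\Lambda(x)$.

It remains to extract these coefficients from $q$-balanced networks. Let $d=2\ell+1$, and let $B$ be the least integer with $B/(B+d)\geq q$. If $y>0$ and $z\in\{B,\ldots,B+d\}^4$, then the rates $yz$ give a $q$-balanced network. By Lagrange interpolation, each coefficient of a polynomial of degree at most $d$ is a linear combination of its values at the points $yz$. For rational $y\leq1$ the weights are computable in polynomial time and bounded by $2^{\poly}y^{-d}$. Apply this to the Taylor polynomial of $\rho$ of degree $d$. If $y$ is small, using the values of $\rho$ itself causes an error of at most
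$$
2^{\poly}y^{-d}\big(Ay(B+d)\big)^{d+1}\leq2^{\poly}y.
$$
For a suitable $y=2^{-\poly}$ the resulting error in $\Phi(1)$ is at most $c/16$.
\end{proof}

The amplifier is an ASEP on three sites, with jumps to the right at rate $1$ and to the left at rate $q$. Give both end sites birth rate $\tau\rho$ and death rate $\tau(1-\rho)$, where $\tau>0$ and $0\leq\rho\leq1$. Let $F_\tau(\rho)$ be the density of the middle site.

\begin{lemma}\label{amp}
Let $a=(1-q)^2/(1+q^2)$. For some rational $\tau>0$,
$$
F_\tau(\rho)=\rho+\rho(1-\rho)(2\rho-1)g_\tau(\rho), \quad\mbox{ where } g_\tau\geq a/2 \mbox{ on } [0,1].
$$
\end{lemma}
\begin{proof}
Use the Markov chain tree theorem \cite[Theorem~4.1]{Wil}. Each rooted spanning tree of the state graph contains at least three births or deaths, and for each $\rho$ some tree of positive weight contains exactly three. After cancelling $\tau^3$, the stationary probabilities are thus rational functions whose denominator is positive for $\tau\geq0$ and $0\leq\rho\leq1$. Clearly $F_\tau$ fixes $0$ and $1$. It fixes $1/2$ by the symmetry that reflects the line and exchanges particles and holes. Hence $g_\tau(\rho)$ is jointly continuous on the same domain, and it suffices to show that $g_0\geq a$.

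At $\tau=0$ the distribution is stationary for the jumps alone. So a single particle, or a single hole, is in the middle with probability $q/(1+q+q^2)$. Balancing births against deaths, we find that $0,1,2,3$ particles have weights
$$
1,\quad(3-a)r,\quad(3-a)r^2,\quad r^3, \qquad\mbox{ where } r=\rho/(1-\rho).
$$
The middle site is then occupied with weight $(1-a)r+2r^2+r^3$. This gives $F_0(\rho)=(\rho-a\rho(1-\rho)^2)/(1-a\rho(1-\rho))$, and hence $g_0(\rho)=a/(1-a\rho(1-\rho))\geq a$.
\end{proof}

\begin{theorem}\label{weak}
For all $0<q<1$ and $0<\kappa<1$ it is $\PP$-hard to tell free from jammed in the class of $q$-balanced networks.
\end{theorem}
\begin{proof}
We build a network whose generator is a cascade. To \emph{link} two sites at a given rate means to allow jumps in both directions at that rate. Level $0$ is the disjoint union of the networks $\cN_i$ with $\gamma_i>0$ and the mirror images of those with $\gamma_i<0$, and $L_0$ is its generator. Put $\gamma=\sum_i\gamma_i/2-\Phi^*$. Level $1$ is a single marked site. Under $L_1$ it is linked at rate $|\gamma_i|/2$ to the $i$th marked site of level $0$, and it has birth rate $\max\{\gamma,0\}$ and death rate $\max\{-\gamma,0\}$. Its density $p_1$ under $\pi_1$ satisfies
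$$
2p_1-1=\frac{\sum_i\gamma_i\rho_i-\Phi^*}{|\gamma|+\sum_i|\gamma_i|/2}.
$$
By Lemma~\ref{routes} and Proposition~\ref{interp} this has absolute value at least $2^{-\poly}$, and it is positive if and only if $S\geq S^*$. Again we assume $S\geq S^*$, the other case being symmetric.

For $2\leq j<k$, level $j$ is a line of three sites with the middle one marked. Under $L_j$ it has jump rates $1$ and $q$, and both ends are linked at rate $\tau$ to the marked site of level $j-1$. The density of its marked site under $\pi_j$ is then $p_j=F_\tau(p_{j-1})$. By Lemma~\ref{amp}, $2p_j-1$ grows by a factor of at least $1+3a/16$ in each step until $p_j\geq3/4$. After that $1-p_j$ is multiplied by at most $1-3a/16$ in each step. Hence $p_{k-1}\geq1-1/N$ for a suitable $k\leq\poly+O(\log N)$. Level $k$ consists of $N$ sites, each linked at rate $1$ to the marked site of level $k-1$. Under $\pi_k$ it has at most one hole on average.

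The network with generator $\sum_j\theta^jL_j$ is $q$-balanced. It is irreducible, since each site is connected to a cell. By \eqref{crude}, the logarithms of $R$ and $H$ in Proposition~\ref{cascade} are polynomial in $v+m$ and $N$. So a rational $\theta$ with polynomially many digits gives $(14RH)^{k+1}\theta\leq1/N$. The mean number of holes in the network is then at most $\poly+O(\log N)$, and we finish as in Theorem~\ref{main}.
\end{proof}

\section{Combinatorial models}
Theorems \ref{main} and \ref{weak} show that no randomized polynomial time algorithm can sample these stationary distributions, or estimate their mean density to within $1/3$, unless $\PP=\mathsf{BPP}$. Hardness of computation does not by itself exclude a combinatorial formula, as the permanent shows. What excludes it here is that even the crudest approximation is $\PP$-hard.

Following \cite{IP,Pak}, a \emph{combinatorial model} for a class of networks is a function $w(\cN,\eta)$ in $\SP$ such that the stationary distribution of $\cN$ is $w(\cN,\cdot)/Z(\cN)$, where $Z(\cN)=\sum_\eta w(\cN,\eta)>0$. In other words $w$ counts objects of polynomial size that can be recognized in polynomial time. Nonnegative integer weights computable in polynomial time may be included. For rational parameters, the formulas of \cite{BLV,CW,DS} are of this kind after clearing denominators. In an \emph{approximate} model we require only that $w(\cN,\cdot)/Z(\cN)$ gives the probability of every event to within $1/3$.

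\begin{corollary}\label{nomodel}
Consider the networks with a unique stationary distribution among either the unit networks of maximum degree four, or the $q$-balanced networks for some $0<q<1$. If this class has an approximate combinatorial model, then the polynomial hierarchy collapses to its third level.
\end{corollary}
\begin{proof}
Take $\kappa=1/2$. By enlarging $N$ we may assume that the networks in our reductions have $n\geq900$. Both $Z$ and $Z'=\sum_{|\eta|>n/2}w(\cN,\eta)$ are in $\SP$. By Markov's inequality, $Z'/Z\geq3/5$ if $\cN$ is jammed, and $Z'/Z\leq2/5$ if it is free. By a theorem of Stockmeyer \cite{Sto}, every function in $\SP$ can be computed to within a factor $1.1$ in polynomial time with an oracle for $\Sigma_2^p$. This suffices to separate the two cases, so $\PP\subseteq\mathsf{P}^{\Sigma_2^p}$. By Toda's theorem \cite{Toda} the polynomial hierarchy is contained in $\mathsf{P}^{\PP}$, and hence in $\mathsf{P}^{\Sigma_2^p}$.
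\end{proof}

This argument says nothing about symmetric rates. For them there is an elementary obstruction to formulas in which, as for tableaux, each object is weighted by a monomial of polynomially bounded degree in the boundary rates.

\begin{proposition}
Consider the star with $r$ leaves, with jumps at rate one in both directions along each edge, birth rate $b$ at the center, and death rates $d_1,\ldots,d_r$ at the leaves. Any common denominator $Z\in\mathbb{R}[b,d_1,\ldots,d_r]$ of the stationary probabilities has degree at least $2^r-1$.
\end{proposition}
\begin{proof}
Dividing $b$ and all $d_i$ by $\eps$ has the same effect as making the jump rate $\eps$. For a set $J$ of leaves let $d_J=\sum_{i\in J}d_i$. Let $x_J$ be the probability that $J$ is fully occupied, and $y_J\leq x_J$ the probability that the center is occupied as well. Stationarity gives
$$
d_Jx_J=\eps\sum_{i\in J}(y_{J\setminus i}-x_J), \qquad (b+d_J)y_J=bx_J+\eps\sum_{i\notin J}(x_{J\cup i}-y_J).
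$$
The first equation shows that $x_J=O(\eps^{|J|})$. Induction then gives, for $|J|=l\geq1$,
$$
\lim_{\eps\to0}\eps^{-l}y_J=\sum\ \prod_{j=1}^l\frac{b}{d_{J_j}(b+d_{J_j})},
$$
where the sum is over all chains $J_1\subset\cdots\subset J_l=J$ with $|J_j|=j$. At a point where all $d_i>0$ and $b=-d_J$, every factor with $j<l$ is positive. Hence the limit has a pole along $b+d_J=0$. On the other hand the limit is a polynomial divided by the homogeneous part of $Z$ of top degree. That part is therefore divisible by all $2^r-1$ linear forms $b+d_J$.
\end{proof}

Our results leave room for combinatorial models on narrower classes of graphs, and the weights used in Theorem~\ref{weak} vary over an exponential range.

\begin{question}
Does Theorem~\ref{main} hold for planar graphs? Does it remain true if jumps against the arcs are allowed at a fixed rate $0<q<1$?
\end{question}

We have also not proved a matching upper bound. Linear algebra on the state space gives only polynomial space.

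\begin{question}
Can the stationary densities of every network be approximated in polynomial time with an oracle for $\SP$?
\end{question}

\end{document}
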